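\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ck}{C_\kappa(E)}
\newcommand{\mk}{M_\kappa(E)}
\newcommand{\tc}{\tau_\kappa^{\mathscr C}}
\newcommand{\tm}{\tau_\kappa^{\mathscr M}}

\begin{document}

\title[Kernels of semigroups in the mixed topology]
{A short proof of the kernel characterization of $C_0$-semigroups in the mixed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Mixed topology, strongly continuous semigroup, upper semicontinuous weight, measure kernel, tightness, Markov process}
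\subjclass[2020]{Primary: 47D06; 60J35. Secondary: 46A70; 46E27}

\begin{abstract}
We give a short proof of the theorem of Goldys, Nendel and R\"ockner which identifies the linear $C_0$-semigroups on a weighted space $\ck$ of continuous functions, endowed with the mixed topology, as the semigroups given by suitably bounded and tight measure kernels that are continuous at time zero. The theorem is obtained in full generality, that is, for signed kernels, discontinuous weights and state spaces which need not be metrizable. Equicontinuity and the Hahn--Banach theorem show that the functionals $\vp\mapsto\kappa(x)P_t\vp(x)$ are close in norm to measures on a common compact set, and both the existence and the tightness of the kernels are read off from this approximation. Only textbook results are quoted. No duality or structure theory of the mixed topology is needed, and the assumption that $E$ is a $k_\R$-space can be omitted.
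\end{abstract}

\maketitle

\section{Introduction}

We begin with the question about Markov processes from which the subject of this note arose. A Markov process on a topological space $E$ with transition probabilities $\mu_t(x,dy)$ acts on functions by
\begin{equation}\label{eq:intro}
P_t\vp(x)=\int_E\vp(y)\,\mu_t(x,dy),\qquad x\in E,\ t\ge0.
\end{equation}
To describe the process by an infinitesimal generator, one needs a topology in which the semigroup $(P_t)_{t\ge0}$ is strongly continuous. The supremum norm on the space $C_b(E)$ of bounded continuous functions is too strong, even for Brownian motion on $\R$. A suitable substitute is the mixed topology of Wiweger \cite{wiweger}, which on norm balls reduces to uniform convergence on compact sets. It was applied to diffusions on Hilbert spaces by Goldys and Kocan \cite{gk}. Related approaches are the bi-continuous semigroups of K\"uhnemund \cite{kuhnemund} and the semigroups on norming dual pairs of Kunze \cite{kunze}, who gave several characterizations of transition semigroups on $C_b(E)$ that are continuous in the mixed topology. For a recent comparison of the various notions we refer to \cite{kruse-seifert}.

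\medskip

Goldys, Nendel and R\"ockner \cite[Theorem 3.4]{gnr} determined exactly which linear semigroups are $C_0$-semigroups in the mixed topology. They are those of the form \eqref{eq:intro}, with signed kernels satisfying a bound, a tightness condition and a continuity condition at $t=0$. Their theorem holds on the space $\ck$ of continuous functions $\vp$ such that $\kappa\vp$ is bounded. The weight $\kappa$ may be discontinuous, so multiplication by $\kappa$ does not reduce the problem to the classical theory of $C_b(E)$ developed in \cite{fgh}, \cite{sentilles}.

The proof in \cite{gnr}, which is the only one we know in this generality, therefore extends a part of that theory first. A generating family of seminorms is obtained from a criterion of Wiweger \cite[Theorem B.3]{gnr}. The dual space is identified by means of the Daniell--Stone theorem, a regularity argument and the decomposition of functionals into positive and negative parts \cite[Theorem B.7]{gnr}. The operator norms are bounded with the help of the semigroup law and the uniform boundedness principle, and equicontinuity on bounded sets is replaced by equicontinuity on the whole space \cite[Remark 3.2]{gnr}. After these preparations, the bound and the tightness of the kernels are derived by two further arguments, and the converse is proved by constructing a seminorm from a double sequence of compact sets.

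\medskip

The contribution of this note is a proof that needs none of these steps. Put $\ell_{t,x}(\vp):=\kappa(x)P_t\vp(x)$. By scaling alone, equicontinuity on the unit ball gives, for each $\ve>0$, an inequality
\begin{equation}\label{eq:idea}
|\ell_{t,x}(\vp)|\le c\,\sup_K|\vp|+\ve\,\sup_E|\kappa\vp|,
\end{equation}
with one compact set $K$ for all $(t,x)$ in a given compact set. By the Hahn--Banach theorem, $\ell_{t,x}$ is then within distance $\ve$ of a measure on $K$. On measures, the dual norm is the weighted total variation norm, which is complete. Hence $\ell_{t,x}$ is itself a measure, its weighted mass is its norm, and its weighted mass outside $K$ is at most $\ve$. Representation, bound and tightness are thus obtained together. For the converse, one splits the integral in \eqref{eq:intro} at $K$ and arrives at \eqref{eq:idea} again.

\medskip

The ingredients have a history. Inequalities of the form \eqref{eq:idea} were used for semigroups by Farkas \cite{farkas}. Kruse and Schwenninger \cite[Section 3]{ks} call them \emph{equitightness} and relate them to equicontinuity in the mixed topology. That bounds on operator norms follow from equicontinuity is also known, see \cite[Proposition 3.6]{fr} and \cite[Section 2]{ks}. The approximation of $\ell_{t,x}$ is a concrete instance of a classical principle, related to Grothendieck's completeness theorem: the dual of a mixed topology is the norm closure of the dual of the weaker topology, and equicontinuous sets can be approximated uniformly. We refer to Alexiewicz and Semadeni \cite{as} and to Cooper \cite[Section I.1]{cooper}. For $\kappa\equiv1$, the link between equicontinuity and tightness is found in \cite{fgh}, \cite{sentilles}. Finally, the short arguments for measurability and for continuity at $t=0$ are those of \cite{gnr}. Our observation is that the approximation principle, combined with an elementary isometry (Lemma \ref{lem:iso}), handles the discontinuous weight and yields the whole theorem. None of the results just mentioned is assumed below.

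\medskip

Section \ref{sec:setup} fixes the hypotheses and the notation. In Section \ref{sec:main} we state and prove the theorem (see Theorem \ref{thm:main}). The three short lemmas on which the proof rests are proved in Appendix \ref{app}.

\section{Setup and notation}\label{sec:setup}

All functions and measures are real-valued. The state space and the weight are subject to the following two standing assumptions.

\begin{hypothesis}\label{hyp:E}
$E$ is a completely regular Hausdorff space in which
\begin{enumerate}
\item every compact set is metrizable,
\item the Borel $\sigma$-algebra $\mathscr B(E)$ is generated by $C_b(E)$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{hyp:k}
$\kappa\colon E\to(0,\infty)$ is a bounded function which is
\begin{enumerate}
\item the pointwise limit of a decreasing sequence $(\kappa_j)$ of continuous functions,
\item bounded away from zero on each compact set.
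\end{enumerate}
\end{hypothesis}

\begin{remark}
These are Hypotheses 2.1 and 2.3 of \cite{gnr}, except that we do not require $E$ to be a $k_\R$-space, i.e., a space on which continuity of a real function can be tested on compact sets.
\end{remark}

Let $\ck$ be the space of continuous functions $\vp$ on $E$ with $\|\vp\|_\kappa:=\sup_E|\kappa\vp|<\infty$, and let $B_r:=\{\vp\in\ck\colon\|\vp\|_\kappa\le r\}$ for $r>0$. Note that $C_b(E)\subset\ck$. For compact $C\subset E$, the seminorms
\[
p_C(\vp):=\sup_C|\vp|\qquad\text{and}\qquad p_{\kappa,C}(\vp):=\sup_C|\kappa\vp|
\]
are equivalent by Hypothesis \ref{hyp:k}. Either family generates the topology $\tc$ of uniform convergence on compact sets.

The \emph{mixed topology} $\tm$ on $\ck$ is described in \cite{gnr} in two ways:
\begin{enumerate}
\item[(I)] as the finest locally convex topology that agrees with $\tc$ on each $B_r$;
\item[(II)] as the topology generated by the seminorms
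\begin{equation}\label{eq:seminorms}
p_{\kappa,(C_n),(a_n)}(\vp):=\sup_{n\in\N}a_n\,p_{\kappa,C_n}(\vp),\qquad C_n\subset E\text{ compact},\quad 0<a_n\to0.
\end{equation}
\end{enumerate}
The two topologies coincide, but we do not use this fact, and the reader may take either description as the definition. All we need is Lemma \ref{lem:top}, which we prove for both.

A finite signed Borel measure $\mu$ is \emph{Radon} if its variation $|\mu|$ is inner regular with respect to compact sets. A family $\mathcal F$ of such measures is \emph{tight} if $\sup_{\mu\in\mathcal F}|\mu|(E\setminus K)$ can be made arbitrarily small by the choice of a compact set $K$. We write $\mk$ for the space of Radon measures $\mu$ with $\int_E\kappa^{-1}\,d|\mu|<\infty$. \emph{Narrow convergence} in $\mk$ is convergence of the integrals of all $\vp\in\ck$.

For a linear functional $\ell$ on $\ck$ we put $\|\ell\|_*:=\sup_{\vp\in B_1}|\ell(\vp)|$. By Lemma \ref{lem:iso}, we may identify $\mu\in\mk$ with the functional $\vp\mapsto\int_E\vp\,d\mu$. Then $\mk$ is a closed subspace of the norm dual of $\ck$, and
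\begin{equation}\label{eq:iso}
\|\mu\|_*=\int_E\frac{|\mu|(dy)}{\kappa(y)}\qquad\text{for all }\mu\in\mk.
\end{equation}

\section{Linear $C_0$-semigroups on $(\ck,\tm)$ and their kernels}\label{sec:main}

The following notion is taken from \cite[Definition 3.1]{gnr}.

\begin{definition}\label{def:C0}
Let $P_t\colon\ck\to\ck$, $t\ge0$. We call $P=(P_t)_{t\ge0}$ a \emph{semigroup} if it satisfies (i) and (ii) below, and a \emph{$C_0$-semigroup on $(\ck,\tm)$} if it satisfies (i)--(iv).
\begin{enumerate}
\item[(i)] $P_0$ is the identity.
\item[(ii)] $P_{s+t}=P_sP_t$ for $s,t\ge0$.
\item[(iii)] Given $T\ge0$, a $\tm$-bounded set $A$ and a $\tm$-neighbourhood $V$ of zero, there is a $\tm$-neighbourhood $U$ of zero such that
\[
P_t\vp_1-P_t\vp_2\in V\quad\text{whenever }t\le T,\ \vp_1,\vp_2\in A\text{ and }\vp_1-\vp_2\in U.
\]
\item[(iv)] $\tm\text{-}\lim_{t\to0}P_t\vp=\vp$ for each $\vp\in\ck$.
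\end{enumerate}
\end{definition}

The maximum of two seminorms \eqref{eq:seminorms} is again of this form, as one sees by interlacing the sequences. So, with description (II), conditions (iii) and (iv) are precisely the conditions spelled out in terms of seminorms in \cite{gnr}.

\begin{theorem}[Goldys--Nendel--R\"ockner]\label{thm:main}
For a semigroup $P$ of linear operators on $\ck$, statements (a) and (b) are equivalent.
\begin{enumerate}
\item[(a)] $P$ is a $C_0$-semigroup on $(\ck,\tm)$.
\item[(b)] There are measures $\mu_t(x,\cdot)\in\mk$, $t\ge0$, $x\in E$, with the following properties.
\begin{enumerate}
\item[(1)] $\mu_t(\cdot,B)$ is a Borel function for all $t\ge0$ and $B\in\mathscr B(E)$.
\item[(2)] For all $t\ge0$, $x\in E$ and $\vp\in\ck$,
\[
P_t\vp(x)=\int_E\vp(y)\,\mu_t(x,dy).
\]
\item[(3)] For all $T\ge0$,
\[
\sup_{t\le T}\,\sup_{x\in E}\ \kappa(x)\int_E\frac{|\mu_t|(x,dy)}{\kappa(y)}<\infty.
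\]
\item[(4)] For all $T\ge0$ and compact $C\subset E$, the measures
\[
\frac{\kappa(x)\,|\mu_t|(x,dy)}{\kappa(y)},\qquad t\le T,\ x\in C,
\]
form a tight family.
\item[(5)] If a sequence $(x_n)$ converges to $x$ in $E$, then $\mu_t(x_n,\cdot)$ converges narrowly to the Dirac measure $\delta_x$ as $(t,n)\to(0,\infty)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$: Let $T\ge0$, let $\ve>0$, and let $p$ be a $\tm$-continuous seminorm. We apply (iii) with $A=B_1$ and $\vp_2=0$. By Lemma \ref{lem:top}, there are a compact set $K$ and $\delta>0$ such that $p(P_t\vp)\le\ve$ whenever $t\le T$, $\|\vp\|_\kappa\le1$ and $p_K(\vp)\le\delta$. Dividing an arbitrary $\vp\ne0$ by $\delta^{-1}p_K(\vp)+\|\vp\|_\kappa$, we obtain
\begin{equation}\label{eq:key}
p(P_t\vp)\le\frac{\ve}{\delta}\,p_K(\vp)+\ve\|\vp\|_\kappa\qquad\text{for all }t\le T,\ \vp\in\ck.
\end{equation}
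The right-hand side is bounded on $B_1$. Since $p$ was arbitrary, the set $\bigcup_{t\le T}P_tB_1$ is $\tm$-bounded, and by Lemma \ref{lem:top}(b) it lies in some ball $B_{R_T}$. In other words, the functionals
\[
\ell_{t,x}(\vp):=\kappa(x)P_t\vp(x)
\]
satisfy $\|\ell_{t,x}\|_*\le R_T$ for all $t\le T$ and $x\in E$.

Now let $C\subset E$ be compact, and let $K$ be the compact set in \eqref{eq:key} for $p=p_{\kappa,C}$. It depends only on $T$, $C$ and $\ve$. Lemma \ref{lem:approx} provides measures $\nu_{t,x}\in\mk$ with
\begin{equation}\label{eq:approx}
|\nu_{t,x}|(E\setminus K)=0\quad\text{and}\quad\|\ell_{t,x}-\nu_{t,x}\|_*\le\ve\qquad\text{for all }t\le T,\ x\in C.
\end{equation}
As $T$, $C$ and $\ve$ are arbitrary and $\mk$ is norm closed by Lemma \ref{lem:iso}, every $\ell_{t,x}$ belongs to $\mk$. We define $\mu_t(x,\cdot):=\ell_{t,x}/\kappa(x)$, so that (2) holds. By \eqref{eq:iso}, the bound $\|\ell_{t,x}\|_*\le R_T$ is (3). Outside $K$, the measures $\ell_{t,x}$ and $\ell_{t,x}-\nu_{t,x}$ agree. Hence \eqref{eq:iso} and \eqref{eq:approx} give
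\[
\kappa(x)\int_{E\setminus K}\frac{|\mu_t|(x,dy)}{\kappa(y)}\le\|\ell_{t,x}-\nu_{t,x}\|_*\le\ve\qquad\text{for all }t\le T,\ x\in C,
\]
which is (4).

The bounded Borel functions $f$ for which $x\mapsto\int_Ef(y)\,\mu_t(x,dy)$ is Borel form a vector space that is closed under bounded pointwise limits of sequences. By (2), it contains the unital algebra $C_b(E)$. By the monotone class theorem, it contains every bounded $\sigma(C_b(E))$-measurable function, and (1) follows from Hypothesis \ref{hyp:E}(2).

Finally, if $x_n\to x$, then $C:=\{x\}\cup\{x_n\colon n\in\N\}$ is compact, and for $\vp\in\ck$ we have
\[
|P_t\vp(x_n)-\vp(x)|\le p_C(P_t\vp-\vp)+|\vp(x_n)-\vp(x)|.
\]
Thus (iv) implies (5).

\medskip

$(b)\Rightarrow(a)$: Let $T\ge0$, and let $R_T$ now denote the supremum in (3). By (2),
\begin{equation}\label{eq:norm}
\|P_t\vp\|_\kappa\le R_T\|\vp\|_\kappa\qquad\text{for all }t\le T,\ \vp\in\ck.
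\end{equation}
Let $A$ and $V$ be as in (iii). By Lemma \ref{lem:top}(b) and \eqref{eq:norm}, the sets $A-A$ and $P_t(A-A)$, $t\le T$, lie in a single ball $B_r$. By Lemma \ref{lem:top}(a), there are a compact set $C$ and $\ve>0$ such that $V$ contains all $\psi\in B_r$ with $p_{\kappa,C}(\psi)\le2\ve$. Choose a compact set $K$ outside of which each measure in (4) has mass at most $\ve/r$. Splitting the integral in (2) into the parts over $K$ and $E\setminus K$, we find
\[
p_{\kappa,C}(P_t\vp)\le R_T\,p_{\kappa,K}(\vp)+\ve\qquad\text{for all }t\le T,\ \vp\in B_r.
\]
Therefore (iii) holds with $U:=\{\vp\in\ck\colon R_T\,p_{\kappa,K}(\vp)<\ve\}$.

To prove (iv), fix $\vp\in\ck$. By \eqref{eq:norm} and Lemma \ref{lem:top}(a), it is enough to show that $P_t\vp\to\vp$ uniformly on each compact set $C$. If this fails, there are $t_n\to0$ and $x_n\in C$ with
\[
\inf_{n\in\N}|P_{t_n}\vp(x_n)-\vp(x_n)|>0.
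\]
By Hypothesis \ref{hyp:E}(1), we may pass to a subsequence along which $x_n\to x\in C$. Then $\vp(x_n)\to\vp(x)$ by continuity, and $P_{t_n}\vp(x_n)\to\vp(x)$ by (2) and (5). This is a contradiction.
\end{proof}

\begin{remark}
Neither the semigroup law nor completeness of $\ck$ has been used. So (iii) and (iv) together are equivalent to (b) for every family $(P_t)_{t\ge0}$ of linear operators on $\ck$. Moreover, \eqref{eq:iso} shows that the kernels are unique and that
\[
\sup_{\vp\in B_1}\|P_t\vp\|_\kappa=\sup_{x\in E}\ \kappa(x)\int_E\frac{|\mu_t|(x,dy)}{\kappa(y)}.
\]
\end{remark}

\begin{remark}
The proof of $(b)\Rightarrow(a)$ in \cite{gnr} passes through a seminorm estimate on all of $\ck$. That estimate is not part of the theorem, but it is easily recovered. Fix $T$ and a seminorm $p=p_{\kappa,(C_l),(b_l)}$. Since $b_l\to0$, conditions (3) and (4) imply that the measures
\[
m(dy)=b_l\,\frac{\kappa(x)\,|\mu_t|(x,dy)}{\kappa(y)},\qquad l\in\N,\ x\in C_l,\ t\le T,
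\]
form a tight family, with masses bounded by some $R>0$. Choose compact sets $\emptyset=K_0\subset K_1\subset\dots$ with $m(E\setminus K_n)\le4^{-n}R$ for all these $m$. Integrating $\kappa|\vp|$ over the sets $K_n\setminus K_{n-1}$ gives
\[
p(P_t\vp)\le\sum_{n=1}^\infty4^{1-n}R\,p_{\kappa,K_n}(\vp)\le4R\,p_{\kappa,(K_n),(2^{-n})}(\vp)\qquad\text{for all }t\le T,\ \vp\in\ck.
\]
\end{remark}

\appendix

\section{Three facts on the mixed topology and on measures}\label{app}

Besides basic measure theory and the Hahn--Banach theorem, we use two standard results. First, two disjoint compact subsets of a completely regular Hausdorff space are separated by a continuous function with values in $[-1,1]$ that equals $1$ on one of them and $-1$ on the other. Second, by the Riesz representation theorem \cite[Theorem 6.19]{rudin}, every bounded linear functional on $C(K)$, with $K$ compact Hausdorff, is integration against a finite signed Radon measure on $K$.

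\medskip

The first lemma is well known, cf.\ \cite{wiweger}. The seminorm at the end of its proof also appears in \cite[Section 2]{gnr}.

\begin{lemma}\label{lem:top}
Let $\tm$ be given by (I) or by (II).
\begin{enumerate}
\item[(a)] $\tm$ is finer than $\tc$, and the two topologies agree on each ball $B_r$.
\item[(b)] The $\tm$-bounded sets are exactly the norm bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $p_{\kappa,C}$ is of the form \eqref{eq:seminorms}, with $C_n=C$ and $a_n=1/n$. On the other hand, for $\vp,\psi\in B_r$ and $N\in\N$,
\[
p_{\kappa,(C_n),(a_n)}(\vp-\psi)\le\max_{n\le N}a_n\,p_{\kappa,C_n}(\vp-\psi)+2r\sup_{n>N}a_n,
\]
and the last term tends to zero as $N\to\infty$. This proves (a) for (II). It follows that (I) is finer than (II). So (a) holds for (I) as well, and the seminorms \eqref{eq:seminorms} are continuous in both cases.

(b) By (a), each $\tm$-neighbourhood of zero contains a set $\{\vp\in B_1\colon p_{\kappa,K}(\vp)\le\delta\}$ with $0<\delta\le1$, and hence contains $B_\delta$. Thus balls are $\tm$-bounded. If $A$ is not norm bounded, choose $\vp_n\in A$ and $x_n\in E$ with $\kappa(x_n)|\vp_n(x_n)|\ge n^2$. Then the continuous seminorm $p_{\kappa,(\{x_n\}),(1/n)}$ is unbounded on $A$.
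\end{proof}

The next lemma is the only place where the functions $\kappa_j$ enter.

\begin{lemma}\label{lem:iso}
Identity \eqref{eq:iso} holds, and $\mk$ is a closed subspace of the norm dual of $\ck$.
\end{lemma}

\begin{proof}
The Radon property passes to finite measures having a density with respect to a Radon measure, and to limits in total variation. Hence $\mu\mapsto m:=\kappa^{-1}\mu$ is a linear bijection from $\mk$ onto the space of all finite signed Radon measures, and this space is complete for the norm $|m|(E)$. It therefore suffices to prove that $\|\mu\|_*=|m|(E)$.

The inequality $\|\mu\|_*\le|m|(E)$ is clear. For the reverse one, let $\ve>0$ and let $E=E^+\cup E^-$ be a Hahn decomposition for $m$. Choose compact sets $K^\pm\subset E^\pm$ with $|m|\big(E\setminus(K^+\cup K^-)\big)\le\ve$, and a continuous function $u\colon E\to[-1,1]$ with $u=\pm1$ on $K^\pm$. Since $\kappa_j\ge\kappa$, we have $u/\kappa_j\in B_1$, and dominated convergence yields
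\[
\|\mu\|_*\ge\lim_{j\to\infty}\int_E\frac{u}{\kappa_j}\,d\mu=\int_Eu\,dm\ge|m|(E)-2\ve.\qedhere
\]
\end{proof}

The last lemma is the usual splitting of a functional that is dominated by a sum of two seminorms.

\begin{lemma}\label{lem:approx}
Let $K\subset E$ be compact, let $c,\ve>0$, and let $\ell$ be a linear functional on $\ck$ with
\[
|\ell(\vp)|\le c\,p_K(\vp)+\ve\|\vp\|_\kappa\qquad\text{for all }\vp\in\ck.
\]
Then there is $\nu\in\mk$ with $|\nu|(E\setminus K)=0$ and $\|\ell-\nu\|_*\le\ve$.
\end{lemma}

\begin{proof}
Give $C(K)\times\ck$ the norm $(f,\vp)\mapsto c\sup_K|f|+\ve\|\vp\|_\kappa$. On the subspace of pairs $(\vp|_K,\vp)$, the functional $(\vp|_K,\vp)\mapsto\ell(\vp)$ has norm at most one. Let $\Lambda$ be a Hahn--Banach extension of it to the whole space. By the Riesz theorem, $\Lambda(\cdot,0)$ is given by a finite signed Radon measure $\nu$ on $K$. Extended by zero to $E$, this measure belongs to $\mk$ by Hypothesis \ref{hyp:k}(2), and
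\[
\Big|\ell(\vp)-\int_E\vp\,d\nu\Big|=|\Lambda(0,\vp)|\le\ve\|\vp\|_\kappa\qquad\text{for all }\vp\in\ck.\qedhere
\]
\end{proof}

\end{document}
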